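# When the Samuel and Hewitt realcompactifications of a metric space coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrido and Meroño proved that a metric space equals its Samuel realcompactification if and only if it is Bourbaki-complete and has no uniformly discrete subspace of measurable cardinality. We remove the restriction on size and characterize, in ZFC, all metric spaces whose Samuel and Hewitt realcompactifications coincide. Besides failure of Bourbaki-completeness there is exactly one obstruction: the tree of finite decreasing sequences of ordinals below the first measurable cardinal. This solves the metric case of a problem of Meroño. We also prove a version without any completeness assumption, and we characterize the metrizable spaces on which the equality holds for some compatible metric.

## 1. Introduction

Let $X=(X,d)$ be a nonempty metric space, $U(X)$ the set of its real uniformly continuous functions, and $sX$ its Samuel compactification. Each $f\in U(X)$ extends continuously to a map $sX\to\mathbb R\cup\{\infty\}$. The *Samuel realcompactification* $H(X)$ is the set of points at which all these extensions are finite. The Hewitt realcompactification $\upsilon X$ is the $G_\delta$-closure of $X$ in $sX$ [1, §8], and
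$$X\subset\upsilon X\subset H(X)\subset sX .$$

An *$\varepsilon$-chain of length $m$* is a sequence $x_0,\dots,x_m$ in $X$ with $d(x_{i-1},x_i)<\varepsilon$. Points joined by an $\varepsilon$-chain lie in the same *$\varepsilon$-component*. A set $B$ is *Bourbaki-bounded* if for every $\varepsilon>0$ there are a finite set $F$ and an integer $m$ such that each point of $B$ is joined to $F$ by an $\varepsilon$-chain of length at most $m$. The space is *Bourbaki-complete* exactly when all Bourbaki-bounded sets have compact closure in $X$ [3].

Call a set or cardinal *small* if it is not Ulam-measurable, that is, if it carries no free countably complete ultrafilter. Throughout, $\kappa$ is the least measurable cardinal, if one exists.

### Previous results

**Theorem (Garrido–Meroño [1]).** *$H(X)=X$ if and only if $X$ is Bourbaki-complete and all its uniformly discrete subsets are small.*

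Garrido and Meroño [2] and Hušek [6] extended this to uniform spaces, with the same restriction on size. For small metric spaces $\upsilon X=X$, so the theorem says that $H(X)=\upsilon X$ is equivalent to Bourbaki-completeness. For arbitrary metric spaces, [1, §8] only reformulates $H(X)=\upsilon X$ as $G_\delta$-density of $X$ in $H(X)$.

Meroño [9, Abstract] proposes, "as a natural step in order to generalize" the theorem, to determine the metric or uniform spaces with $H(X)=\upsilon X$. She reports only partial results.

### New results

For an ordinal $\alpha$, let $W_\alpha$ be the set of finite strictly decreasing sequences of ordinals below $\alpha$, including the empty sequence. Write $|s|$ for length and $s\wedge t$ for the longest common initial segment. Give distinct $s,t$ the distance $2^{-|s\wedge t|}$. This is a topologically discrete ultrametric space. It is complete, because there is no infinite decreasing sequence of ordinals.

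**Definition.** A map $w:W_\alpha\to X$ is a *chain embedding* if:

- **(E1)** for every $\varepsilon>0$ there are $k,m\ge1$ such that $w(s)$ and $w(t)$ are joined by an $\varepsilon$-chain of length at most $m$ whenever $|s\wedge t|\ge k$;
- **(E2)** for every $k\ge 1$ there is $\varepsilon>0$ such that $w(s)$ and $w(t)$ lie in different $\varepsilon$-components whenever $s\ne t$ and $|s\wedge t|<k$.

The *depth* of $X$ is the least infinite cardinal $\lambda$ such that $W_\lambda$ does not chain-embed in $X$.

Chain embeddings are injective, so the depth exists. It can be far smaller than $|X|$: every uniformly discrete space has depth $\aleph_0$. If $X$ is ultrametric, chain embeddings are exactly uniform embeddings. Conditions forbidding $W_\kappa$ are regarded as true if $\kappa$ does not exist.

**Theorem A.** *For every metric space $X$ the following are equivalent.*

1. *$H(X)=\upsilon X$.*
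2. *$X$ is Bourbaki-complete and $W_\kappa$ does not chain-embed in $X$.*
3. *$X$ is Bourbaki-complete and its depth is small.*
4. *Every point of $H(X)$ is the limit of a countably complete ultrafilter on a uniformly discrete subset of $X$.*

This contains the theorem of [1]. Indeed, suppose that $X$ is Bourbaki-complete and its uniformly discrete subsets are small. Then (2) holds, by (E2) with $k=1$. The ultrafilters in (4) are principal, so $H(X)=X$. Conversely, $H(X)=X$ gives (1), hence Bourbaki-completeness. It also gives realcompactness, which makes closed discrete sets small.

Theorem A comes from a result that needs no completeness. Write $\operatorname{cl}$ for closure in $sX$ and $B^\varepsilon=\{x:d(x,B)<\varepsilon\}$. Put
$$bX=\bigcup\{\operatorname{cl}B: B\subset X\text{ is Bourbaki-bounded}\}\subset H(X).$$
Call $A\subset X$ *$\varepsilon$-chain bounded* if its points are pairwise joined by $\varepsilon$-chains in $X$ of uniformly bounded length.

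**Theorem B.** *Let $X$ be any metric space.*

**(I)** *The following are equivalent: $bX$ is $G_\delta$-dense in $H(X)$; $W_\kappa$ does not chain-embed in $X$; the depth of $X$ is small.*

**(II)** *$bX=H(X)$ if and only if the set of $\varepsilon$-components is small for every $\varepsilon>0$ and the following condition holds:*

> **(D)** *If $A_1\supset A_2\supset\cdots$, each $A_n$ is $1/n$-chain bounded, and $\varepsilon>0$, then $A_n\subset B^\varepsilon$ for some $n$ and some Bourbaki-bounded $B$.*

*Condition* (D) *fails for some countable complete metric space.*

It is asked in [1, §4] whether $H(X)$ is a "bornological" realcompactification. Theorem B answers this in two natural senses: as a union of closures of bounded sets, and as the $G_\delta$-closure of such a union. No other bornology does better, since $\operatorname{cl}B\subset H(X)$ forces $B$ to be Bourbaki-bounded [1, §3].

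By [1, §8], $\upsilon X$ is the supremum of the $H(X,d)$ over all compatible metrics $d$. We determine when this supremum is attained. For an infinite cardinal $\lambda$ and a closed set $F$, let $\partial_\lambda F$ consist of the points of $F$ all of whose neighbourhoods in $F$ have density greater than $\lambda$. Define $\partial_\lambda^\alpha X$ by iteration, taking intersections at limit ordinals.

**Theorem C.** *A metrizable space $X$ has a compatible metric $d$ with $H(X,d)=\upsilon X$ if and only if it has a compatible Bourbaki-complete metric and $\partial_\lambda^\lambda X=\emptyset$ for some small infinite cardinal $\lambda$.*

By Hohti, Junnila and Meroño [5], a compatible Bourbaki-complete metric exists exactly when $X$ is homeomorphic to a closed subspace of $D^\omega\times\mathbb R^\omega$ with $D$ discrete.

**Scope and credit.** For small spaces, Theorems A and C reduce to [1]. Their new content concerns the spaces excluded there, which exist exactly when $\kappa$ does. Theorem B has content already for countable spaces. The non-metrizable case of Meroño's problem is not settled here (see Example 13).

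I have not compared the partial results of [9] in detail, and I claim no priority for the necessity of Bourbaki-completeness or for individual examples. Lemma 2 is essentially in [1, 2]. Towers of measures, including the one in Proposition 4, are standard in the theory of homogeneous trees [8]. Condition (D) is modelled on Heinrich's density condition for locally convex spaces [4].

## 2. Preliminaries

We use the following standard facts [7, Chapter 10]. A countably complete ultrafilter is closed under intersections of small families. If $\kappa$ exists, it is strongly inaccessible, and the small cardinals are those below it. Moreover, for every colouring of the finite subsets of $\kappa$ with countably many colours, there is $S\subset\kappa$ of size $\kappa$ on whose finite subsets the colour depends only on the size (Rowbottom's theorem).

For nonempty $A,B\subset X$ we have $\operatorname{cl}A\cap\operatorname{cl}B\neq\emptyset$ if and only if $d(A,B)=0$ [10]. It follows that $\operatorname{cl}A$ is the zero set of the extension of $\min\{1,d(\cdot,A)\}$. In particular, it is a $G_\delta$-set.

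Every point of $sX$ is the limit of an ultrafilter $\mathcal U$ on $X$. "Almost everywhere" (a.e.) means on a member of the ultrafilter under discussion. We say that $\mathcal U$ *bounds* $f$ if $f$ is bounded on a member of $\mathcal U$. Call $\mathcal U$ a *Samuel ultrafilter* if it bounds every $f\in U(X)$, or equivalently if $\lim\mathcal U\in H(X)$. A countably complete ultrafilter bounds every real function.

**Lemma 1.** *$\lim\mathcal U\in\upsilon X$ if and only if $\mathcal U$ bounds every continuous real function. Consequently, the equality $H(X)=\upsilon X$ passes to closed subspaces and implies Bourbaki-completeness.*

*Proof.* Continuous real functions extend continuously to $\upsilon X$, which gives one direction. If $\xi=\lim\mathcal U\notin\upsilon X$, there is $g\in C(sX)$ with $g(\xi)=0$ and $g>0$ on $X$. Then $\mathcal U$ does not bound $1/g$.

Suppose $H(X)=\upsilon X$. A Samuel ultrafilter on a closed subspace $F$ generates one on $X$. By Tietze's theorem it bounds every continuous function on $F$, so $H(F)=\upsilon F$.

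Every ultrafilter containing a Bourbaki-bounded set $B$ is Samuel. Hence every continuous function on $X$ is bounded on $B$. The closure of $B$ in $X$ is therefore pseudocompact, and so compact. ∎

For $n\ge1$ let $C_n(x)$ be the $1/n$-component of $x$. Choose a base point in each such component, and let $h_n(x)$ be the least length of a $1/n$-chain from $x$ to the base point of $C_n(x)$. Say that $x$ and $y$ lie in the same *$n$-cell* if
$$C_n(x)=C_n(y)\quad\text{and}\quad h_k(x)=h_k(y)\ \text{ for all } k\le n .$$
Let $\mathcal P_n$ be the partition into $n$-cells, and let $\pi_n(x)$ be the $n$-cell of $x$. Then $\mathcal P_{n+1}$ refines $\mathcal P_n$, and $n$-cells are $1/n$-chain bounded. Directly from the definitions:

> A set is Bourbaki-bounded if and only if, for each $n$, it meets only finitely many $n$-cells.

**Lemma 2.** *If $\mathcal U$ is Samuel, then each $h_n$ is a.e. constant, and the image ultrafilters $C_n(\mathcal U)$ and $\mu_n=\pi_n(\mathcal U)$ are countably complete. In particular, a function with small range that is constant on $n$-cells is a.e. constant.*

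*Proof.* Let $u:X\to\{0,1,2,\dots\}$ satisfy $|u(x)-u(y)|\le1$ whenever $d(x,y)<1/n$. Put
$$f(x)=\inf\{u(y)+2n\,d(x,y): d(x,y)<1/n\}.$$
Then $u-1\le f\le u$, and the infimum may be restricted to $d(x,y)<1/(2n)$. Hence $|f(x)-f(x')|\le2n\,d(x,x')$ whenever $d(x,x')<1/(2n)$. So $f\in U(X)$. Thus $\mathcal U$ bounds $u$, and $u$ is a.e. constant.

This applies to $h_n$. It also applies to every function of $C_n(x)$ with values in $\{0,1,2,\dots\}$, so $C_n(\mathcal U)$ is countably complete. Finally, on the set where $h_1,\dots,h_n$ take their a.e. values, $\pi_n$ is a function of $C_n$. ∎

Call a Samuel ultrafilter *stable* if there is $N$ such that, for every $n\ge N$, the natural map $\mathcal P_n\to\mathcal P_N$ is injective on some member of $\mu_n$.

## 3. Proof of Theorem B

The *cone* above $s\in W_\alpha$ is the set of all extensions of $s$, including $s$.

**Lemma 3.** *Suppose $\kappa$ exists. If $W_\alpha$ chain-embeds in $X$ for every $\alpha<\kappa$, then so does $W_\kappa$. The same holds for uniform embeddings.*

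*Proof.* We may restrict $\varepsilon$ in (E1) and (E2) to the values $1/n$. There are then only continuum many choices of the constants in these conditions. Since $\kappa$ is regular and exceeds the continuum, one choice works for unboundedly many $\alpha<\kappa$, and by restriction for all. Fix embeddings $w_\alpha$ with these constants, and let $\varepsilon$ be given by (E2) for $k=1$.

Choose $w(\emptyset)$ arbitrarily. We define $w$ on the cone above $(\alpha)$ by recursion on $\alpha<\kappa$. The set $Z$ of points already used has size at most $|\alpha|+\aleph_0$. Take a small cardinal $\lambda>|\alpha|+\aleph_0$. Each $\varepsilon$-component meets the $w_\lambda$-image of the cone above $(\beta)$ for at most one $\beta$. So there is $\beta\in[\alpha,\lambda)$ for which this image misses all $\varepsilon$-components meeting $Z$. Put
$$w((\alpha)^\frown s)=w_\lambda((\beta)^\frown s)\qquad(s\in W_\alpha).$$
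Pairs with $|s\wedge t|\ge1$ satisfy (E1) and (E2) with the fixed constants. All other pairs of distinct points are sent to different $\varepsilon$-components. So $w$ is a chain embedding.

For uniform embeddings, fix common moduli of uniform continuity for the maps and their inverses in the same way. The images of the cones above distinct $(\beta)$ are then at least some fixed $\varepsilon$ apart. Choose $\beta$ so that its image misses $Z^{\varepsilon/2}$, and proceed as before. ∎

**Proposition 4.** *If $W_\kappa$ chain-embeds in $X$, then $bX$ is not $G_\delta$-dense in $H(X)$.*

*Proof.* Let $w$ be a chain embedding and $\mathcal M$ a free $\kappa$-complete ultrafilter on $\kappa$. Write $\forall^*$ for "for $\mathcal M$-almost all". For $k\geq1$ define
$$A\in\nu_k\iff\forall^*\alpha_k\,\forall^*\alpha_{k-1}\cdots\forall^*\alpha_1\ \ (\alpha_1,\dots,\alpha_k)\in A .$$
Since $\mathcal M$ contains all tails of $\kappa$, $\nu_k$ is a countably complete ultrafilter concentrated on the decreasing sequences of length $k$. Deleting the last term maps $\nu_{k+1}$ to $\nu_k$.

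Fix a free ultrafilter $p$ on the positive integers, and put
$$\nu=\{A\subset W_\kappa:\{k:A\in\nu_k\}\in p\}.$$
For each $k$, $\nu$-almost every $s$ has length at least $k$, and $s\mapsto s|k$ maps $\nu$ to $\nu_k$. Let $\xi=\lim w(\nu)$.

Given $f\in U(X)$, choose $\varepsilon$ such that $d(x,y)<\varepsilon$ implies $|f(x)-f(y)|\le1$. Take $k,m$ from (E1). Then
$$|f(w(s))-f(w(s|k))|\le m\qquad(|s|\ge k).$$
Since $\nu_k$ bounds $f\circ w$, so does $\nu$. Thus $\xi\in H(X)$.

Let $E_k=\{w(s):|s|\ge k\}$. The $G_\delta$-set $G=\bigcap_k\operatorname{cl}E_k$ contains $\xi$. Suppose it meets $\operatorname{cl}B$ with $B$ Bourbaki-bounded. Then we can choose $s_k$ with $|s_k|\ge k$ and $d(w(s_k),B)<1/k$. For every $\varepsilon$, the points $w(s_k)$ lie in finitely many $\varepsilon$-components. By (E2), the set $\{s_k|j:k\ge j\}$ is finite for every $j$. König's lemma now gives an infinite decreasing sequence of ordinals, which is impossible. Hence $G\cap bX=\emptyset$. ∎

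**Proposition 5.** *If the depth of $X$ is small, then every Samuel ultrafilter on $X$ is stable.*

*Proof.* Suppose $\mathcal U$ is Samuel and not stable. Choose $n_0<n_1<\cdots$ such that, for each $k$, the map $\mathcal P_{n_{k+1}}\to\mathcal P_{n_k}$ is injective on no member of $\mu_{n_{k+1}}$. In particular $\mu_{n_1}$ is free, so $\kappa$ exists.

*Claim.* If $A\in\mu_{n_{k+1}}$ and $\lambda<\kappa$ is infinite, then $\mu_{n_k}$-almost every cell contains more than $\lambda$ cells from $A$.

Otherwise we could shrink $A$, within $\mu_{n_{k+1}}$, so that all fibres of $A\to\mathcal P_{n_k}$ have size at most $\lambda$. Then $A$ is a union of $\lambda$ sets on which this map is injective. One of them belongs to $\mu_{n_{k+1}}$ by $\kappa$-completeness. This contradiction proves the claim.

Let $m_j$ be the a.e. value of $h_j$. Let $Q_k\in\mu_{n_k}$ be the set of $n_k$-cells on which $h_j=m_j$ for all $j\le n_k$. Then:

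- (a) distinct cells of $Q_k$ lie in distinct $1/n_k$-components;
- (b) two points in one cell of $Q_k$ are joined by a $1/n_k$-chain of length at most $2m_{n_k}$.

By recursion on $\alpha<\kappa$, simultaneously for all $k$, define
$$G_k^\alpha=\Big\{P\in Q_k:\ P\text{ contains more than }|\alpha|+\aleph_0\text{ cells from }Q_{k+1}\cap\bigcap_{\beta<\alpha}G_{k+1}^\beta\Big\}.$$
By induction, $\kappa$-completeness and the claim give $G_k^\alpha\in\mu_{n_k}$ for all $\alpha$ and $k$.

Fix $\alpha<\kappa$. For $s\in W_\alpha$ let $\ell(s)$ be its last term, with $\ell(\emptyset)=\alpha$. We choose cells $P_s\in G_{|s|}^{\ell(s)}$ and points $w(s)\in P_s$ by recursion on $|s|$, starting with any $P_\emptyset\in G_0^\alpha$.

Suppose $P_s$ and $w(s)$ are chosen, and let $k=|s|$. By the definition of $G_k^{\ell(s)}$ we can choose distinct cells
$$P_{s^\frown\beta}\subset P_s,\qquad P_{s^\frown\beta}\in G_{k+1}^\beta\qquad(\beta<\ell(s)).$$
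We also require them to lie outside the $1/n_{k+1}$-component of $w(s)$. By (a), this excludes at most one candidate.

If $|s\wedge t|\ge k$, then $w(s),w(t)\in P_{s|k}$, so (b) gives (E1). If $s\neq t$ and $|s\wedge t|=j<k$, then $w(s)$ and $w(t)$ lie in different $1/n_{j+1}$-components, hence in different $1/n_k$-components. This is (E2). Thus every $W_\alpha$ with $\alpha<\kappa$ chain-embeds in $X$, and the depth is not small. ∎

**Proposition 6.** *If $\mathcal U$ is stable, then every $G_\delta$-set $G\subset sX$ containing $\lim\mathcal U$ meets $bX$.*

*Proof.* Choose decreasing closed neighbourhoods $V_n$ of $\lim\mathcal U$ with $\bigcap V_n\subset G$. Choose $N$ and sets $A_n\in\mu_n$, for $n\ge N$, on which $\mathcal P_n\to\mathcal P_N$ is injective. The sets
$$E_n=V_n\cap\bigcap_{k=N}^n\pi_k^{-1}(A_k)$$
belong to $\mathcal U$, so $\pi_N(E_n)\in\mu_N$. By countable completeness, some $N$-cell $P$ meets every $E_n$. Pick $x_n\in P\cap E_n$.

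For $n\ge k\ge N$, the cell $\pi_k(x_n)$ is the unique member of $A_k$ contained in $P$. Hence $\{x_n:n\ge N\}$ is Bourbaki-bounded. Any cluster point of this sequence in $sX$ lies in $G\cap bX$. ∎

**Proof of B(I).** If $bX$ is $G_\delta$-dense in $H(X)$, then $W_\kappa$ does not chain-embed, by Proposition 4. If $W_\kappa$ does not chain-embed, then the depth is small, by Lemma 3. If the depth is small, then $bX$ is $G_\delta$-dense, by Propositions 5 and 6. ∎

**Proof of B(II).** Suppose the set of $\varepsilon$-components is not small. Choose one point from each component, and take a free countably complete ultrafilter on the chosen points. Its limit lies in $H(X)$. It does not lie in $bX$, because a Bourbaki-bounded set meets only finitely many $\varepsilon$-components.

Suppose (D) fails for $(A_n)$ and $\varepsilon$. Then the sets $A_n\setminus B^\varepsilon$, with $B$ Bourbaki-bounded, form a filter base. An ultrafilter containing it is Samuel, since each $f\in U(X)$ is bounded on some $A_n$. Its limit is not in $bX$.

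Conversely, assume both conditions and let $\mathcal U$ be Samuel. Each $\mathcal P_n$ is small, so by Lemma 2 there are cells $A_n\in\mathcal P_n\cap\mathcal U$. They decrease. By (D), choose $n_j\ge j$ and Bourbaki-bounded sets $B_j$ with $A_{n_j}\subset B_j^{1/j}$. Discarding unneeded points, assume also that $B_j\subset A_{n_j}^{1/j}$.

For every $n$, the set $\bigcup_{j\ge n}B_j$ lies in $A_n^{1/n}$, which is $1/n$-chain bounded. So $B=\bigcup_jB_j$ is Bourbaki-bounded. Since $d(x,B)\to0$ along $\mathcal U$, we get $\lim\mathcal U\in\operatorname{cl}B$.

For the last assertion, let $e_{k,j}$ $(k,j\geq1)$ be the unit vectors of $\ell_1(\mathbb N^2)$, and consider the countable closed set
$$X=\{(i/k)\,e_{k,j}: k,j\ge1,\ 0\le i\le k\}.$$
Put $A_n=\{e_{k,j}:k>n,\ j\ge1\}$. Each point of $A_n$ is joined to $0$ by a $1/n$-chain of length at most $2n$. For $i\ne0$, the point $(i/k)e_{k,j}$ is a $1/k$-component by itself. So, for each fixed $k$, a Bourbaki-bounded set $B$ contains only finitely many such points, and $d(e_{k,j},B)\ge1$ for large $j$. Hence $B^{1/2}$ contains no $A_n$. ∎

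## 4. Proof of Theorem A

**Lemma 7.** *Let $X$ be Bourbaki-complete and let $r:X\to(0,\infty)$ be any function. There is a continuous $f:X\to\mathbb R$ with the following property. For every Samuel ultrafilter that bounds $f$, there are $n$ and a map $c:X\to X$, constant on $n$-cells, such that $d(x,c(x))<r(c(x))$ a.e.*

*Proof.* Call a cell *covered* if it lies in a finite union of open balls $B(y,r(y))$.

We first show that every decreasing sequence of cells $P_n\in\mathcal P_n$ has a covered term. Let $K$ be the intersection of their closures in $X$. It is closed, and it is Bourbaki-bounded because $K\subset P_n^{1/n}$ for all $n$. So $K$ is compact and lies in a finite union $O$ of the balls. If we could choose $x_n\in P_n\setminus O$ for all $n$, the sequence would be Bourbaki-bounded and would cluster at a point of $K\setminus O$. So some $P_n$ lies in $O$.

Let $n(x)$ be the least $n$ for which $\pi_n(x)$ is covered. This function is locally bounded. Otherwise there is a convergent sequence $(x_j)$ with $n(x_j)\to\infty$. It is Bourbaki-bounded, so there are decreasing cells $P_n\in\mathcal P_n$, each containing $x_j$ for infinitely many $j$. None of them is covered, a contradiction. Using a partition of unity, choose a continuous $f$ with $f(x)\ge n(x)$ for all $x$.

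If $f\le n$ a.e., then almost every $n$-cell $P$ is covered. List centres $y_{P,1},\dots,y_{P,p(P)}$ of balls covering $P$. By Lemma 2, $p(P)$ is a.e. constant. Hence there is a single index $i$ such that almost every $x$ lies in the ball centred at $y_{\pi_n(x),i}$. Let $c(x)$ be this centre, and give $c$ a fixed value on the remaining cells. ∎

**Lemma 8.** *Let $X$ be complete, $\mathcal U$ an ultrafilter on $X$, and $q:X\to Q$ a map such that $q(\mathcal U)$ is countably complete. Suppose that for all large $j$ there is $g_j:Q\to X$ with $d(x,g_j(q(x)))<2^{-j}$ a.e. Then there is $g:Q\to X$ with $d(x,g(q(x)))\to0$ along $\mathcal U$. In particular, $\mathcal U$ has the same limit in $sX$ as the countably complete ultrafilter $g(q(\mathcal U))$.*

*Proof.* By countable completeness, the inequalities $d(g_j(a),g_k(a))<2^{-j}+2^{-k}$ hold simultaneously on one member of $q(\mathcal U)$. Let $g=\lim g_j$ there, and define $g$ arbitrarily elsewhere. For each large $j$ we have $d(x,g(q(x)))<2^{1-j}$ a.e. So every bounded uniformly continuous function has the same limit along both ultrafilters. ∎

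**Proof of Theorem A.** By Lemma 1, (1) implies Bourbaki-completeness. For Bourbaki-complete $X$ we have $bX=X$, so Theorem B(I) shows that (1), (2) and (3) are equivalent. Lemma 1 also gives (4)⇒(1).

Assume (1)–(3), and let $\mathcal U$ be Samuel. It bounds all continuous functions by Lemma 1. By Proposition 5 it is stable, say at level $N$.

Lemma 7 with $r\equiv2^{-j}$ gives maps $c_j$, each constant on the cells of some level, with $d(x,c_j(x))<2^{-j}$ a.e. By stability, $c_j$ agrees a.e. with a function of $\pi_N$. By Lemma 2, it then agrees a.e. with a function of $C_N$. Lemma 8 with $q=C_N$ gives a map $g$ such that
$$\lim_{\mathcal U}d\big(x,g(C_N(x))\big)=0.\tag{$*$}$$
In particular, $g(C)\in C$ for almost every $1/N$-component $C$. So the countably complete ultrafilter $g(C_N(\mathcal U))$ contains the $1/N$-separated set $\{g(C):g(C)\in C\}$. Its limit is $\lim\mathcal U$, which proves (4). ∎

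**Corollary 9.** *If $H(X)=\upsilon X$, then $W_\kappa$ does not embed uniformly in $X$. For complete ultrametric spaces the converse holds.*

*Proof.* A uniform copy of $W_\kappa$ is complete, hence closed, and $H(W_\kappa)\ne\upsilon W_\kappa$ by Theorem A. Now apply Lemma 1. In an ultrametric space, completeness equals Bourbaki-completeness and chain embeddings are uniform embeddings, so the converse follows from Theorem A. ∎

## 5. Proof of Theorem C

**Necessity.** Suppose $H(X,d)=\upsilon X$. Then $d$ is Bourbaki-complete. Assume that $\partial_\lambda^\lambda X\ne\emptyset$ for every small infinite $\lambda$. Then $X$ is not small, so $\kappa$ exists.

For each $\beta<\kappa$ fix a small infinite cardinal $\lambda=\lambda(\beta)>\beta$. For all $s\in W_\kappa$ with first term $\beta$, we choose a point $x_s\in\partial_\lambda^{\ell(s)+1}X$ and a positive rational $r_s$, where $\ell(s)$ is the last term of $s$. Start with any $x_{(\beta)}\in\partial_\lambda^{\beta+1}X$ and $r_{(\beta)}=1$.

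Given $x_s$ and $r_s$, the set $B(x_s,r_s)\cap\partial_\lambda^{\ell(s)}X$ has density greater than $\lambda$. So, for some positive rational $r\le r_s/2$, it contains a $10r$-separated set of size greater than $\lambda$. At most one point of this set is at distance less than $5r$ from $x_s$. Choose distinct points $x_{s^\frown\alpha}$, for $\alpha<\ell(s)$, among the others, and put $r_{s^\frown\alpha}=r$.

By Rowbottom's theorem, after restricting to a subset of $\kappa$ of size $\kappa$ and re-enumerating it, $r_s=r_{|s|}$ depends only on $|s|$. If $t$ extends $s$, then $d(x_s,x_t)<2r_{|s|}$. Therefore
$$r_{k+1}\le d(x_s,x_t)\le4r_k\qquad\text{whenever } s\ne t\text{ and }|s\wedge t|=k\ge1.$$
So $s\mapsto x_{(\beta)^\frown s}$ embeds $W_\beta$ uniformly in $X$ for every $\beta<\kappa$. By Lemma 3, $W_\kappa$ embeds uniformly in $X$, contrary to Corollary 9.

**Sufficiency.** Let $d_0$ be a compatible Bourbaki-complete metric, and let $\partial_\lambda^\lambda X=\emptyset$ with $\lambda$ small. Cells and balls below refer to $d_0$.

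Each $x$ has a rank $\rho(x)<\lambda$ with $x\in\partial_\lambda^{\rho(x)}X\setminus\partial_\lambda^{\rho(x)+1}X$. Choose a rational $r(x)\in(0,1]$ such that
$$Z(x)=B(x,2r(x))\cap\partial_\lambda^{\rho(x)}X$$
has density at most $\lambda$. Fix an injection $e_x$ of $Z(x)$ into the small cardinal $\lambda^{\aleph_0}$.

For $j\ge1$, let $f_j$ be given by Lemma 7 for the function $2^{-j}r$. Put
$$d(x,y)=d_0(x,y)+\sum_j2^{-j}\min\{1,|f_j(x)-f_j(y)|\}.$$
This metric is compatible and makes every $f_j$ uniformly continuous.

Let $\mathcal U$ be Samuel for $d$. Then it is Samuel for $d_0$ and bounds every $f_j$. So there are maps $c_j$, each constant on the cells of some level, with
$$d_0(x,c_j(x))<2^{-j}r(c_j(x))\quad\text{a.e.}$$
By Lemma 2, $\rho\circ c_j$ and $r\circ c_j$ have a.e. constant values $\rho_j$ and $r_j$. Choose $i$ with $\rho_i$ least.

Let $2^{-j}\le r_i$. Then $d_0(c_i(x),c_j(x))<2r_i$ a.e., and $\rho_j\ge\rho_i$. Hence $c_j(x)\in Z(c_i(x))$ a.e. The function $x\mapsto e_{c_i(x)}(c_j(x))$, set equal to $0$ where undefined, is constant on the cells of some level and has small range. So it is a.e. constant. This means that $c_j$ agrees a.e. with a function of $c_i$.

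By Lemma 8 with $q=c_i$, the limit of $\mathcal U$ in $s(X,d_0)$ is the limit of a countably complete ultrafilter. By Lemma 1 this limit lies in $\upsilon X$, and so $\mathcal U$ bounds every continuous function. Lemma 1, now applied to $d$, gives $H(X,d)=\upsilon X$. ∎

## 6. Products and sharpness

**Corollary 10.** *A finite or countable product $X=\prod X_i$ of nonempty metric spaces satisfies $H(X)=\upsilon X$ if and only if every factor satisfies this equality and all but finitely many factors are small.*

*Proof.* Each factor is uniformly homeomorphic to a closed subspace of $X$, so it inherits the equality. A factor that is not small contains a uniformly discrete set of size $\kappa$. If there are infinitely many such factors, then $W_\kappa$ embeds uniformly in $X$, by padding finite sequences with an extra symbol. Corollary 9 excludes this.

Conversely, let $\mathcal U$ be Samuel on $X$. Its projections $\mathcal U_i$ are Samuel. By $(*)$ there are maps $\varphi_i:X_i\to X_i$, constant on $1/N_i$-components, with $d_i(x,\varphi_i(x))\to0$ along $\mathcal U_i$. For small $X_i$, Lemma 2 lets us take $\varphi_i$ constant.

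Then $\varphi=\prod\varphi_i$ is constant on the $1/N$-components of $X$ for some $N$, and $d(x,\varphi(x))\to0$ along $\mathcal U$. By Lemma 2, $\varphi(\mathcal U)$ is countably complete. Hence $\lim\mathcal U\in\upsilon X$. ∎

In the following examples we assume that $\kappa$ exists.

**Example 11 (size is not the criterion).** By Corollary 10, $D\times\mathbb R^\omega$ satisfies $H=\upsilon$ for uniformly discrete $D$ of any size. In contrast, $W_\kappa$ does not. Yet $W_\kappa$ is Bourbaki-complete and topologically discrete, and all its open balls of radius $1$ are small.

**Example 12 (uniform embeddings do not suffice in Theorem A).** Take a vertex $v_s$ for each $s\in W_\kappa$. For each $k<|s|$, join $v_s$ to $v_{s|k}$ by an edge $(s,k)$ of length $1$. Give this graph its path metric. Let $X$ consist of the vertices and the points that divide each edge $(s,k)$ into $k+1$ equal parts.

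A $1/n$-chain can move only along edges $(s,k)$ with $k\ge n$. So each $1/n$-component is either a singleton or is determined by a sequence $t$ of length $n$. In the second case it consists of the vertices $v_s$ with $s$ extending $t$, together with the points on their edges $(s,k)$ with $k\ge n$. Each such $v_s$ is joined to $v_t$ in at most $n+1$ steps. Thus $s\mapsto v_s$ is a chain embedding, and $H(X)\neq\upsilon X$.

An infinite Bourbaki-bounded set would give nested infinite $1/n$-components for all $n$, and hence an infinite decreasing sequence of ordinals. So $X$ is Bourbaki-complete.

However, there is no uniform embedding $u:W_\kappa\to X$. Suppose there were. Choose $s$ with last term greater than $\omega\cdot2+1$, so long that the image of its cone has diameter less than $1/2$. The cones above $s^\frown(\omega\cdot2)$ and $s^\frown(\omega\cdot2+1)$ both contain infinite sets of arbitrarily small diameter. Each edge carries only finitely many points of $X$, so the images of both cones are at distance zero from the set of vertices. Since the vertices are $1$-separated, both images are at distance zero from the same vertex, and hence from each other. This contradicts the uniform continuity of $u^{-1}$.

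**Example 13 (metrizability is needed).** Give $X=\kappa\times\{0,1\}^\kappa$ the product uniformity, with $\kappa$ uniformly discrete. It is complete and has a base of partitions. So it is Bourbaki-complete, and chain embeddings, defined with entourages, are uniform embeddings. It contains no uniform copy of $W_\kappa$: the cones above sufficiently long sequences would lie in compact fibres, whereas some of these cones are not totally bounded.

Let $\mathcal M$ be a free countably complete ultrafilter on $\kappa$. Its images under $\alpha\mapsto(\alpha,0)$ and $\alpha\mapsto(\alpha,\chi_{\{\alpha\}})$ converge to the same point of $H(X)$. The continuous function $(\alpha,y)\mapsto y(\alpha)$ has limits $0$ and $1$ along them, so it does not extend continuously to $H(X)$. Thus $H(X)$ is not the Hewitt realcompactification of $X$.
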